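\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Convex hypersurfaces in Lorentzian manifolds]{Sharp curvature bounds for nonsmooth convex hypersurfaces in Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an acausal convex hypersurface in a Lorentzian manifold with spacelike sectional curvatures $\le\kappa$ is locally $\CAT(\kappa)$. Likewise, a timelike convex hypersurface inherits the corresponding timelike curvature bound, in the sense of triangle comparison. No smoothness is assumed, the ambient curvature may vary, and the constant $\kappa$ cannot be improved.
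\end{abstract}

\maketitle

This note settles the question of whether the curvature bounds given by the Gauss formula for smooth convex hypersurfaces of a Lorentzian manifold remain true without smoothness. Throughout, $M$ is a smooth Lorentzian manifold of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$; de Sitter space has curvature $1$.

\begin{thm}\label{thm:space}
Suppose that every spacelike plane in $M$ has sectional curvature $\le\kappa$. Let $F\subset M$ be a connected acausal convex hypersurface. Then the intrinsic distance of $F$ is a metric, it induces the topology of $F$, and it is locally $\CAT(\kappa)$.
\end{thm}

\begin{thm}\label{thm:time}
Suppose that every timelike plane in $M$ has sectional curvature $\le\kappa$. Let $F\subset M$ be a timelike convex hypersurface. Then each point of $F$ has an open neighborhood $X\subset F$ whose intrinsic time separation $\tau$ has the following properties. It is finite and continuous, any two points $x\ll y$ are joined by a longest curve, and
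\[\tau(a,b)\le\tau(\bar a,\bar b)\]
for any points $a,b$ on the sides of a timelike triangle in $X$ and the corresponding points $\bar a,\bar b$ on its comparison triangle in the Lorentzian model plane of curvature~$\kappa$.
\end{thm}

In the terminology of \cite{KS} and \cite[Definition 3.1]{BKR}, the conclusion of Theorem~\ref{thm:time} is that $X$ has timelike curvature bounded \emph{below} by $\kappa$. Neither hypothesis forces constant curvature. For example, if $\kappa=0$, the product $(\RR\times N,-dt^2+g_N)$ satisfies the first whenever $N$ is nonpositively curved, and the second whenever $N$ is nonnegatively curved.

The closest earlier statement concerns Minkowski space:

\begin{thm}[{\cite{milka}; see \cite[Section 4]{LP}}]\label{thm:flat}
The upper and lower sides of a convex body in $\RR^{3,1}$ are $\CAT(0)$ in their intrinsic metrics, once points at zero distance are identified.
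\end{thm}

Belraouti \cite{belraouti}, building on Bonsante \cite{bonsante}, proved that the levels of cosmological time and the completed initial singularity of a flat regular domain are $\CAT(0)$. Fillastre and Slutskiy \cite{FS} proved a converse for compact surfaces. We know of no earlier bound for nonsmooth convex hypersurfaces in a general Lorentzian manifold.

The Riemannian counterpart of our theorems is due to Alexander, Kapovitch and Petrunin \cite{AKP}. We use their technique of correcting a defining function by a strictly convex one, smoothing it as in Greene and Wu \cite{GW}, and applying the Gauss formula to a level set. Three points need new arguments. There is no usable distance function to $F$. In Theorem~\ref{thm:space} the supporting hyperplanes may be null, so the approximating metrics may degenerate. Finally, no convergence theorem for the intrinsic distances is available. We use a logarithmic defining function, as one does for pseudoconvex domains, and control the limit by a version of Liberman's lemma \cite{liberman}. The proof also treats hypersurfaces containing null segments; see Proposition~\ref{prop:cap}.

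\begin{defn}
A set $F\subset M$ is a \emph{convex hypersurface} if each of its points has a convex normal neighborhood $U$ in which $F$ is the boundary of a relatively closed, geodesically convex set $C\subset U$ with nonempty interior. Write $\log_z$ for the inverse of $\exp_z$ in $U$. A covector $\xi\ne0$ at $z\in F\cap U$ is \emph{supporting} if $\xi\ge0$ on $\log_zC$.

We call $F$ \emph{timelike} if $\<\xi,\xi\>>0$ for all supporting covectors. It is \emph{achronal} (\emph{acausal}) if no two of its points are joined by a timelike (causal) curve.

The length of an absolutely continuous curve $\gamma$ is $\int|\<\dot\gamma,\dot\gamma\>|^{1/2}$. The \emph{intrinsic distance} of a subset of an achronal hypersurface is the infimum of lengths of curves in that subset. The \emph{intrinsic time separation} $\tau(x,y)$ of $X\subset F\cap U$ is the supremum of lengths of future-directed causal curves in $X$ from $x$ to $y$, and is $0$ if there are none. We write $x\ll y$ if $\tau(x,y)>0$.
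\end{defn}

Fix $p\in F$ and $U,C$ as in the definition. The future and past sets $I^\pm$, $J^\pm$ are taken in $U$. Choose an interior point $o$ of $C$ and put $e=\log_po$.

If $F$ is achronal, we may and do assume that $e$ is future-directed timelike. Indeed, each of the connected sets $I^\pm(p)$ misses $F$, so it lies in the interior of $C$ or outside $C$. Interior points of $C$ accumulate at $p$. If both sets lay outside $C$, a timelike geodesic through such a point close to $p$ would meet $F$ twice. So for a suitable time orientation we can take $o\in I^+(p)$.

Choose coordinates $(t,x)\in\RR\times\RR^n$ centered at $p$ with $\partial_t=e$ at $p$, and write $e$ for $\partial_t$ everywhere. The Euclidean norm in these coordinates is denoted by $|\cdot|$, and $c$ denotes positive constants that may change from line to line. For $z\in C$ near $p$, the star-shaped set $\log_zC$ contains a fixed ball around $e$. Since $\log_z(z+v)=v+O(|v|^2)$, the set $C$ contains the translate by $z$ of a fixed truncated cone with axis $e$. Hence near $p$
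\[C=\{\psi\ge0\},\qquad \psi(t,x)=t-f(x),\]
with $f$ Lipschitz. We work in a much smaller cylinder $\Omega=(-t_0,t_0)\times B$, where $B$ is a ball centered at $0$ and $|f|<t_0$ on $\bar B$. It will be shrunk finitely many times.

For $z\in F$ near $p$, let $N_z$ be the set of supporting covectors with $\xi(e)=1$. These sets are convex and uniformly bounded, and the graph of $z\mapsto N_z$ is closed. If $\psi$ is differentiable at $z\in F$, then $d\psi\in N_z$, because $\psi\ge0$ on geodesics from $z$ to points of $C$.

Let $\Lambda_z$ be the convex cone of covectors that are nonnegative on the future cone at $z$. If $F$ is achronal, then at points of differentiability $z\in F$ the kernel of $d\psi$ contains no timelike vector. As $d\psi(e)=1$, this gives $d\psi\in\Lambda_z$.

Call a smooth function \emph{strongly convex} if its Hessian is positive definite. Near $p$ there is such a function with any prescribed gradient at $p$: add a large multiple of $|z|^2$ to a linear function.

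\begin{lem}\label{lem:smooth}
After shrinking $\Omega$, there are positive numbers $\eps_k\to0$ and smooth functions $\Phi_k$ on the layers $L_k=\{z\in\Omega: -\eps_k/4\le\psi(z)\le3\eps_k\}$ with the following properties.
\begin{enumerate}[(i)]
\item $\Phi_k$ is strongly convex.
\item $\Phi_k>\frac45$ where $\psi=-\eps_k/4$; $0<\Phi_k<\frac45$ on $F$; and $\Phi_k<0$ where $\psi=3\eps_k$.
\item The covectors $\xi_k=-(\psi+\eps_k)\,d\Phi_k$ are uniformly bounded, and $\xi_k(e)\to1$ uniformly. If $z_k\in L_k$ converge to $z\in F$ along a subsequence, then the distance from $\xi_k(z_k)$ to $N_z$ tends to $0$ along it.
\item If $F$ is achronal, then $\xi_k(z)$ lies in the interior of $\Lambda_z$ for all $z\in L_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a,b$ near $p$, let $m(a,b)$ be the midpoint of the affinely parametrized geodesic from $a$ to $b$. Write
\[m(a,b)=w+Q(w,v),\qquad w=\tfrac12(a+b),\quad v=\tfrac12(b-a).\]
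The map $Q$ is smooth, even in $v$, and zero at $v=0$. Therefore
\begin{equation}\label{eq:Q}
|\partial_wQ|\le c|v|^2,\qquad|\partial_vQ|\le c|v|.
\end{equation}
Put $s=\frac12(\psi(a)+\psi(b))$ and $r=\frac12(\psi(b)-\psi(a))$, so that $|r|\le c|v|$. The points $a-\psi(a)e$ and $b-\psi(b)e$ lie in $F$. Their midpoint
\[m(a,b)-se+Q(w-se,v-re)-Q(w,v)\]
thus lies in $C$. Since $\psi$ is Lipschitz, \eqref{eq:Q} gives
\begin{equation}\label{eq:mid}
\psi(m(a,b))\ge s-c\bigl(|s||v|^2+|r||v|\bigr).
\end{equation}

Let $\eps>0$ be small and put $h=\psi+\eps$. On the set $\{\psi>-\eps/2\}$ we have $h\ge|\psi|$. For $a,b$ in this set, put $S=s+\eps$ and $\zeta=|r|/S$. Then $S\ge|s|$, $\zeta<1$, and
\[\sqrt{h(a)h(b)}=S\sqrt{1-\zeta^2}\le S(1-\zeta^2/2).\]
Use \eqref{eq:mid} and the inequality $c\zeta|v|\le\frac12\zeta^2+\frac12c^2|v|^2$. For small $v$ we obtain
\[h(m(a,b))\ge S\bigl(1-\tfrac12\zeta^2-c|v|^2\bigr)\ge\sqrt{h(a)h(b)}\,\bigl(1-2c|v|^2\bigr).\]
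So $u=-\ln h$ satisfies
\begin{equation}\label{eq:log}
u(m(a,b))\le\tfrac12\bigl(u(a)+u(b)\bigr)+c|v|^2,
\end{equation}
with $c$ independent of $\eps$.

Let $u_\eps$ be the convolution of $u$, in our coordinates, with a smooth probability density supported in $\{|y|\le\eps^2\}$. By \eqref{eq:Q},
\[m(a+y,b+y)=m(a,b)+y+O(\eps^2|v|^2),\]
while $u$ is locally $(c/\eps)$-Lipschitz. Hence, after increasing $c$, inequality \eqref{eq:log} holds for $u_\eps$ whenever $a,b$ are close to a point with $\psi\ge-\eps/4$. Letting $a,b$ approach that point along a geodesic, we get $\Hess u_\eps\ge-c|\cdot|^2$ there.

The covector $-du_\eps(z)$ is an average of the covectors $d\psi(z+y)/h(z+y)$. Here $d\psi(z+y)$ equals $d\psi$ at the point $z+y-\psi(z+y)e$ of $F$, and this point is within $2h(z+y)$ of $z$. Suppose $F$ is achronal. Since the cones $\Lambda_z$ are constant in a smooth orthonormal frame, each of the averaged covectors is within distance $c$ of $\Lambda_z$. By convexity of $\Lambda_z$, the same holds for $-du_\eps(z)$.

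Take a strongly convex function $\mu$ with $\mu(p)=0$ and $\nabla\mu(p)=e$. In the achronal case $-d\mu$ lies in the interior of $\Lambda_z$ for $z$ near $p$. So for a large constant $A$, independent of $\eps$, the function
\[\Phi=u_\eps+A\mu+\ln(2\eps)\]
satisfies (i) and (iv) on a fixed neighborhood of $p$. Shrink $\Omega$ so that it lies in this neighborhood and $A|\mu|<\frac1{20}$ on it. For small $\eps$ we then have $|\Phi-\ln(2\eps/h)|<\frac1{10}$ on the layer, which gives (ii).

Finally, on the layer $h\le4\eps$ and $h(z)/h(z+y)=1+O(\eps)$. Thus $-h\,d\Phi(z)$ differs by $O(\eps)$ from an average of covectors from sets $N_{z'}$ with $|z'-z|=O(\eps)$. This gives (iii).
\end{proof}

By (ii) and (iii), for large $k$ the level set $F_k=\Phi_k^{-1}(0)$ is the graph of a smooth function $f_k$ on $B$. The functions $f_k$ are uniformly Lipschitz and converge uniformly to $f$. From now on $k$ is assumed to be large.

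\begin{lem}\label{lem:gauss}
Suppose that $\<\xi_k,\xi_k\>\ne0$ on $F_k$.
\begin{enumerate}[(a)]
\item If $F_k$ is spacelike, its sectional curvature at any tangent plane is at most that of $M$. If $F_k$ is timelike, the same holds for timelike tangent planes.
\item Let $\mu$ be a strongly convex function on an open subset of $M$. If $\xi_k(\nabla\mu)$ has the same sign as $\<\xi_k,\xi_k\>$, then the restriction of $\mu$ to $F_k$ is strongly convex.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=\Hess\Phi_k$ and $\sigma=\<\nabla\Phi_k,\nabla\Phi_k\>$. The second fundamental form of $F_k$ is $-H\cdot\nabla\Phi_k/\sigma$. By the Gauss formula,
\[\sec_{F_k}(v,w)=\sec_M(v,w)+\frac{H(v,v)H(w,w)-H(v,w)^2}{\sigma\,\bigl(\<v,v\>\<w,w\>-\<v,w\>^2\bigr)}.\]
In both cases of (a) the numerator is positive and the denominator is negative. The Hessian of $\mu|_{F_k}$ is $\Hess\mu-H\cdot d\Phi_k(\nabla\mu)/\sigma$, which gives (b).
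\end{proof}

Let $F$ be achronal. A \emph{cap} is a compact set $F\cap\{\chi\le0\}$, where $\chi$ is a strongly convex function on an open subset of $\Omega$ with past-directed timelike gradient.

\begin{prop}\label{prop:cap}
Suppose that $F$ is achronal and that every spacelike plane in $M$ has sectional curvature $\le\kappa$. If $\Omega$ is small enough, the following holds.
\begin{enumerate}[(a)]
\item The intrinsic distance $d$ of any connected component $K$ of a cap is finite and continuous. After identifying points at zero distance, $(K,d)$ is $\CAT(\kappa)$. If $F$ is acausal, no points are identified.
\item If $p$ is not the future endpoint of a null segment in $F$, then some cap is a neighborhood of $p$ in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth}(iv) and Lemma~\ref{lem:gauss}, each $F_k$ is a Riemannian manifold of curvature $\le\kappa$. Moreover, any strongly convex function with past-directed timelike gradient remains strongly convex on $F_k$. Shrinking $\Omega$, choose $n+1$ such functions $\mu_0,\dots,\mu_n$ that form coordinates near $\bar\Omega$. We begin with two claims.

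\smallskip
\emph{Claim 1. If $z,x\in F\cap\bar\Omega$ and $x\in J^+(z)$, then the geodesic segment from $z$ to $x$ lies in $F$ and has zero length.}

The segment lies in $C$, and it is not timelike since $F$ is achronal. If it contained a point $w$ with $\psi(w)>0$, then $x$ would lie in $I^+(w-\psi(w)e)$, again contradicting achronality.

\smallskip
\emph{Claim 2. Suppose that geodesics $\gamma_k$ of $F_k$ have lengths $\ell_k\to0$ and that their endpoints $x_k,y_k$ converge to $x,y$. Then $x,y\in J^+(z)$ for some $z\in F\cap\bar\Omega$.}

Let $z_k$ be the minimum point of $\mu_0$ on $\gamma_k$. We may assume that $z_k\to z$. Traverse $\gamma_k$ from $z_k$ to $x_k$. By convexity $\mu_0$ is nondecreasing on this arc. So the velocity $v$ satisfies $\<v,T\>\le0$, where $T$ is the future unit normal to the levels of $\mu_0$. It follows that $v+\<v,v\>^{1/2}T$ is future-directed causal.

Suppose that $x\notin J^+(z)$. Choose $z'\in I^-(z)$ so close to $z$ that $x\notin J^+(z')$. Put $\theta(w)=\<\log_{z'}w,\log_{z'}w\>^2$ on $I^+(z')$ and $\theta=0$ elsewhere. This function is $C^1$, and by the Gauss lemma $d\theta\ge0$ on future-directed causal vectors. Hence $d\theta(v)\ge-c\<v,v\>^{1/2}$, and so $\theta(x_k)\ge\theta(z_k)-c\ell_k$. This contradicts $\theta(x)=0<\theta(z)$. The same argument applies to $y$, proving the claim.

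\smallskip
(a) Let $D=F\cap\{\chi\le0\}$ be a cap. Choose an open set $O\supset D$ with compact closure in the domain of $\chi$, and $\eta>0$ such that $\chi\ge2\eta$ on $F\cap\partial O$. For large $k$ the set
\[D_k=F_k\cap O\cap\{\chi\le\eta\}\]
is compact. Since $\chi$ is strongly convex on $F_k$, the set $D_k$ is locally convex in $F_k$ and contains no closed geodesic. A compact locally $\CAT(\kappa)$ length space without closed geodesics is $\CAT(\kappa)$ \cite[II.4.16]{BH}. Thus each component of $D_k$ is $\CAT(\kappa)$ in its length metric.

For $x\in D$, let $x_k\in D_k$ be the point with the same projection to $B$. Let $d_k(x,y)$ be the length distance in $D_k$ from $x_k$ to $y_k$. Lifting straight segments from $B$, we see that $d_k(x,y)\le c|x-y|$ whenever $|x-y|$ is less than a fixed positive number. So the functions $d_k$ are uniformly bounded and equicontinuous on $K\times K$. We show that they converge to $d$.

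Let $\gamma$ be an absolutely continuous curve in $K$ from $x$ to $y$, and let $\tilde\gamma_k$ be the curve in $D_k$ with the same projection to $B$. For $\xi\in N_{\gamma(s)}$, the function $s'\mapsto\xi(\log_{\gamma(s)}\gamma(s'))$ has a minimum at $s$. So for almost all $s$ we have $\xi(\dot\gamma(s))=0$ for every $\xi\in N_{\gamma(s)}$. By Lemma~\ref{lem:smooth}(iii), the velocity of $\tilde\gamma_k$, which equals
\[\dot\gamma-\frac{\xi_k(\dot\gamma)}{\xi_k(e)}\,e,\]
converges to $\dot\gamma$ almost everywhere and is bounded by $c|\dot\gamma|$. Hence the lengths converge, and $\limsup d_k(x,y)\le d(x,y)$.

Conversely, pass to a subsequence along which $d_k(x,y)$ tends to its lower limit $\ell$. Let $\gamma_k\colon[0,1]\to D_k$ be constant-speed shortest paths from $x_k$ to $y_k$. They are geodesics of $F_k$, so the functions $\mu_j\circ\gamma_k$ are convex; they are also uniformly bounded. Thus a subsequence of $\gamma_k$ converges on $(0,1)$ to a curve $\gamma$, and the velocities converge almost everywhere. The coordinates $\mu_j\circ\gamma$ are bounded and convex. So $\gamma$ extends to an absolutely continuous curve on $[0,1]$, and its length is $\ell$. It lies in $D$ because $\chi\circ\gamma_k$ is convex.

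It may happen that $\gamma(0)\ne x$. Choose $s_k\to0$ with $\gamma_k(s_k)\to\gamma(0)$ and apply Claim 2 to $\gamma_k|_{[0,s_k]}$. By Claim 1, both $x$ and $\gamma(0)$ are joined to one point $z$ by past-directed, possibly constant, segments of zero length in $F$. These segments stay in $D$, since $\chi$ decreases along them. The endpoint $y$ is treated in the same way. We get a curve of length $\ell$ in $K$ from $x$ to $y$, so $d(x,y)\le\ell$.

Thus $d_k\to d$, and $d$ is finite and continuous. The metric quotient of $(K,d)$ is therefore a compact length space. A complete length space is $\CAT(\kappa)$ if and only if it satisfies the $\CAT(\kappa)$ four-point condition \cite[II.1.11]{BH}, and this condition passes to the limit. So the quotient is $\CAT(\kappa)$. If $d(x,y)=0$, Claim 2 gives $x,y\in J^+(z)$ with $z\in F$. For acausal $F$ this forces $x=z=y$.

\smallskip
(b) By Claim 1, $F\cap\bar\Omega\cap J^-(p)=\{p\}$. Let $V$ be a small ball around $p$ with $\bar V\subset\Omega$. Choose $q\in I^+(p)\cap V$ so close to $p$ that $J^-(q)$ misses the compact set $F\cap\partial V$. On $V\cap I^-(q)$ consider the negative function
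\[E(z)=\tfrac12\<\log_qz,\log_qz\>.\]
Its gradient is past-directed timelike. The set $D=F\cap\{E\le E(p)/2\}$ is a compact neighborhood of $p$ in $F$. It suffices to show that $\Hess E$ is positive definite on $\ker dE$. Indeed, then $\chi=\exp(AE)-\exp(AE(p)/2)$ is strongly convex near $D$ for large $A$.

In Minkowski space with its standard basis, any vector $w$ orthogonal to a timelike vector $v$ satisfies
\begin{equation}\label{eq:wedge}
|v\wedge w|^2\le|v|^2\<w,w\>.
\end{equation}
To see this, rotate the spatial axes so that
\[v=r(\cosh\alpha,\sinh\alpha,0,\dots,0),\qquad w=(a\sinh\alpha,a\cosh\alpha,b,0,\dots,0).\]
Then $|v\wedge w|^2=r^2a^2+|v|^2b^2$, while $r^2\le|v|^2$ and $\<w,w\>=a^2+b^2$.

Now let $\beta\colon[0,1]\to U$ be the geodesic from $q$ to $z$. Let $J$ be a nonzero normal Jacobi field along $\beta$ with $J(0)=0$. Applying \eqref{eq:wedge} in a fixed smooth orthonormal frame, we get
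\[|\<R(J,\dot\beta)\dot\beta,J\>|\le c\,|\dot\beta|^2\<J,J\>.\]
The metric is positive definite on $\dot\beta^\perp$, so $\int_0^1\<J,J\>\le\int_0^1\<J',J'\>$. If $V$ is small enough, then $c|\dot\beta|^2<1$, and
\[\Hess E(J(1),J(1))=\int_0^1\bigl(\<J',J'\>-\<R(J,\dot\beta)\dot\beta,J\>\bigr)>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By Proposition~\ref{prop:cap}, any $p\in F$ has a compact neighborhood $K\subset F$ whose intrinsic distance $d$ is a continuous $\CAT(\kappa)$ metric. By compactness, $d$ induces the topology of $K$. So for some $\rho>0$ the closed $d$-ball of radius $\rho$ about $p$ lies in the interior of $K$ in $F$. A curve in $F$ that starts at $p$ and leaves $K$ has length at least $\rho$. Hence the balls of radius $\le\rho/4$ about $p$, and the distances within them, are the same for $K$ and for $F$. Small balls in a $\CAT(\kappa)$ space are convex, and the theorem follows.
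\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
The set $N_p$ is compact and consists of spacelike covectors. By Lemma~\ref{lem:smooth}(iii), after shrinking $\Omega$ we have $\<\xi_k,\xi_k\>\ge1/c$ on $L_k$. So $F_k$ is timelike, and by Lemma~\ref{lem:gauss} its timelike sectional curvatures are $\le\kappa$.

Since $N_p$ is disjoint from the closed convex cone $-\Lambda_p$, there is a vector $v_+$ on which $N_p$ is positive and $\Lambda_p$ is nonnegative. It is future-directed causal, and after a small perturbation it is timelike. In the same way, $N_p$ is positive on some past-directed timelike vector $v_-$. Choose strongly convex functions $\mu_\pm$ with $\nabla\mu_\pm(p)=v_\pm$. By Lemmas~\ref{lem:smooth}(iii) and~\ref{lem:gauss}(b), after shrinking $\Omega$ both functions are convex along all geodesics of $F_k$. We may also assume that for future-directed causal vectors $v$ in $\Omega$,
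\begin{equation}\label{eq:times}
|v|/c\le d\mu_-(v)\le c|v|,\qquad |v|/c\le-d\mu_+(v)\le c|v|.
\end{equation}

Let $W$ be a globally hyperbolic neighborhood of $p$ with $\bar W\subset\Omega$. If $\kappa<0$, take it so small that its causal curves have length less than $1/\sqrt{-\kappa}$. Put $X=F\cap W$ and $X_k=F_k\cap W$, and let $\tau$ and $\tau_k$ be their intrinsic time separations.

We use the following standard facts about globally hyperbolic manifolds \cite{BEE}. Causal curves with converging endpoints subconverge to a causal or constant curve, and length is upper semicontinuous under this convergence. Time separation is continuous, and where positive it is realized by a geodesic. The first fact, applied in $W$, shows that each $X_k$ is globally hyperbolic and that any $x\ll y$ in $X$ are joined by a longest curve in $X$. It also shows that
\begin{equation}\label{eq:usc}
\limsup\tau_k(x_k,y_k)\le\tau(x,y)
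\end{equation}
whenever $x_k,y_k\in X_k$ converge to $x,y\in X$.

\smallskip
\emph{Step 1: projection to $F_k$.} Compare the Sharafutdinov retraction and, for spacelike levels, \cite[Section 3]{belraouti}. The flow of
\[Y=-\nabla\Phi_k/\<\nabla\Phi_k,\nabla\Phi_k\>\]
decreases $\Phi_k$ at unit rate, and $|Y|\le c\eps_k$. By Lemma~\ref{lem:smooth}(ii), a trajectory starting on $X$ stays in $L_k$ until it reaches $F_k$. This defines a smooth map $P_k$ from a neighborhood of $X$ to $F_k$, which moves points by at most $c\eps_k$.

The vector $dP_k(v)$ is obtained by projecting $v$ orthogonally to $\ker d\Phi_k$ and then transporting it by the flow. The projection does not increase $\<v,v\>$, since $\nabla\Phi_k$ is spacelike. The flow takes levels to levels, and a transported vector $w\in\ker d\Phi_k$ satisfies
\[\tfrac{d}{ds}\<w,w\>=2\<\nabla_wY,w\>=-2\Hess\Phi_k(w,w)/\<\nabla\Phi_k,\nabla\Phi_k\>\le0.\]
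So $\<dP_k(v),dP_k(v)\>\le\<v,v\>$. If $v$ is causal, both operations deform it through nonzero causal vectors, so its time orientation is preserved. Thus $P_k$ takes a future-directed causal curve in $X$ to one in $F_k$ that is at least as long. For a fixed curve the image lies in $W$ when $k$ is large. Together with \eqref{eq:usc}, this gives
\begin{equation}\label{eq:P}
\tau_k(P_kx,P_ky)\to\tau(x,y)\qquad\text{for all }x,y\in X.
\end{equation}

\smallskip
\emph{Step 2: equicontinuity.} Let $\gamma\colon[0,1]\to X_k$ be a future-directed timelike geodesic. Both $(\mu_-\circ\gamma)'$ and $(\mu_+\circ\gamma)'$ are nondecreasing. By \eqref{eq:times}, the first gives $|\dot\gamma(s)|\le c|\dot\gamma(s')|$ for $s\le s'$, and the second gives the same for $s\ge s'$. Also, \eqref{eq:times} bounds the Euclidean length of $\gamma$. Hence $|\dot\gamma|\le c$, independently of $k$ and $\gamma$.

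Suppose that $\gamma$ realizes $\tau_k(x,y)>0$. Vary it smoothly with its endpoints. The squared length is a smooth lower support function for $\tau_k^2$ at $(x,y)$, with differential
\[(v,w)\mapsto2\<\dot\gamma(0),v\>-2\<\dot\gamma(1),w\>.\]
Where $\tau_k=0$, the zero function is a lower support. So at every point the continuous function $\tau_k^2$ has a lower support with differential bounded by $c$. In the coordinates of $B\times B$ it is therefore locally Lipschitz, with a constant independent of $k$. By \eqref{eq:P}, $\tau$ is continuous and
\begin{equation}\label{eq:conv}
\tau_k(x_k,y_k)\to\tau(x,y)
\end{equation}
whenever $x_k,y_k\in X_k$ converge to $x,y\in X$.

\smallskip
\emph{Step 3: a four-point inequality.} On $X_k$ this is a form of the comparison theorem of Harris \cite{harris} and of the four-point condition of \cite{BKR}; we include the argument. Define
\[\sn''=\kappa\sn,\quad\sn(0)=0,\quad\sn'(0)=1,\qquad\cs=\sn',\qquad\md r=\textstyle\int_0^r\sn.\]
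Then $\cs=1+\kappa\md$. For timelike related points of $X$ or $X_k$, write $|xy|$ for their positive time separation. For three pairwise timelike related points put
\[\Theta_m(v,w)=\frac{\md|vw|-\md|mv|\cdot\cs|mw|-\md|mw|}{\sn|mv|\cdot\sn|mw|}.\]
This expression is symmetric in $v$ and $w$. It equals $1$ if $|vw|=|vm|+|mw|$.

Let $\gamma$ be a unit-speed timelike geodesic in $X_k$, all of whose points are timelike related to $v$. Put $u(s)=\md|v\gamma(s)|$. Fix $s$ and a unit-speed longest geodesic $\beta\colon[0,r]\to X_k$ from $v$ to $\gamma(s)$. Write
\[\dot\gamma(s)=\pm\cosh\omega\cdot\dot\beta(r)+\sinh\omega\cdot Z(r),\]
where $Z$ is a parallel unit normal field along $\beta$. Vary $\beta$ so that its endpoint follows $\gamma$ and the normal part of the variation field is $(\sinh\omega/\sn r)\sn(\cdot)Z$. The first and second variation formulas for the length $\lambda$ give
\[\lambda'=\pm\cosh\omega,\qquad
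\lambda''\ge-\frac{\sinh^2\omega}{\sn^2r}\int_0^r(\cs^2+\kappa\sn^2)=-\sinh^2\omega\,\frac{\cs r}{\sn r}.\]
So the lower support function $\md\lambda$ of $u$ has second derivative at least $\cs r$. That is, $u''\ge1+\kappa u$ in the support sense.

Apply this to a longest geodesic $\gamma$ from $m$ to $w$. Compare $u$ with the solution of $u''=1+\kappa u$ that has the same initial value and slope as the support function at $m$. We obtain
\begin{equation}\label{eq:hinge}
\Theta_m(v,w)\ge\<e_v,e_w\>,
\end{equation}
where $e_v,e_w$ are the unit vectors at $m$ of any chosen longest geodesics to $v,w$.

Now let $x\ll m\ll y\ll z$ in $X_k$. Then \eqref{eq:hinge} applies to $(v,w)=(x,y)$, $(x,z)$ and $(z,y)$. The vectors $-e_x,e_y,e_z$ lie in the hyperbolic space of future unit vectors at $m$. The triangle inequality in that space gives
\begin{equation}\label{eq:four}
-\Theta_m(y,z)\le\cosh\bigl(\arcosh\Theta_m(x,y)+\arcosh\Theta_m(x,z)\bigr).
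\end{equation}
By \eqref{eq:conv}, inequality \eqref{eq:four} also holds for all $x\ll m\ll y\ll z$ in $X$.

\smallskip
\emph{Step 4: triangles.} Consider a triangle $x\ll y\ll z$ in $X$ whose sides are longest curves. By \cite[Proposition 3.3]{BKR}, it is enough to check the comparison inequality, in both orders, for a vertex $v$ and a point $m$ on the opposite side. There is nothing to prove unless they are timelike related. Since the hypotheses are invariant under time reversal, we may assume that $m\ll v$. Then $m$ lies on the side from $x$ to $w$, where $\{v,w\}=\{y,z\}$. Put $a=\tau(x,m)$ and $b=\tau(m,w)$.

Suppose first that $a,b>0$. Then $x\ll m\ll y\ll z$ and $\Theta_m(x,w)=1$. So \eqref{eq:four} reads $\Theta_m(v,x)+\Theta_m(v,w)\ge0$. With $u=\md\tau(m,v)$, this is
\begin{equation}\label{eq:side}
\frac{\md|vx|-u\cs a-\md a}{\sn a}+\frac{\md|vw|-u\cs b-\md b}{\sn b}\ge0.
\end{equation}

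Realize the comparison triangle in the Minkowski plane or, for $\kappa\ne0$, in the standard quadric in a flat $3$-space. Let $\bar\gamma$ be its unit-speed side from $\bar x$ to $\bar w$, and put
\[\bar u(s)=-\tfrac12\<\bar\gamma(s)-\bar v,\bar\gamma(s)-\bar v\>.\]
Then $\bar u''=1+\kappa\bar u$. Moreover, $\bar u(s)>0$ exactly when $\bar\gamma(s)$ and $\bar v$ are timelike related, and in that case $\bar u(s)=\md|\bar\gamma(s)\bar v|$. The differential equation shows that \eqref{eq:side} becomes an equality when $u$ is replaced by $\bar u(a)$. The left side of \eqref{eq:side} is strictly decreasing in $u$, so $0<u\le\bar u(a)$.

The same argument applies to the points of the side between $x$ and $m$. As $\tau$ is continuous, it follows that $\bar u>0$ on $[0,a]$. Hence $\bar m=\bar\gamma(a)$ lies in the past of $\bar v$, as $\bar x$ does. Therefore $\tau(m,v)\le\tau(\bar m,\bar v)$.

If $a=0$, then $\bar m=\bar x$, and $\tau(m,v)\le\tau(x,v)$ by the reverse triangle inequality. If $b=0$, take earlier points $m'$ on the side with $0<\tau(m',w)\to0$, and pass to the limit in $\tau(m,v)\le\tau(m',v)\le\tau(\bar m',\bar v)$.
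\end{proof}

\begin{rmk}
The constant in both theorems is optimal for every $M$. Given a spacelike or timelike plane, extend it to a hyperplane of the same type. In normal coordinates, the graph of $\eps|x|^2$ over this hyperplane is convex near the origin. Its curvature at the given plane differs from that of $M$ by $O(\eps^2)$.

Also, ``acausal'' cannot be replaced by ``achronal'' in Theorem~\ref{thm:space}. The band $\{t=|x|,\ 1<t<2\}$ of the light cone in $\RR^{3,1}$ is an achronal convex hypersurface, and its metric quotient is the unit $2$-sphere.
\end{rmk}

\end{document}
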